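# Rates of convergence of the harmonic explorer to SLE(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the harmonic explorer in an arbitrary grid domain of inradius $\rho$ with chordal SLE(4). Up to powers of $\log\rho$, and with high probability, the Loewner driving processes stay within $\rho^{-1/2}$ of each other on bounded time intervals, and the entire paths, parameterized by capacity, stay within $\rho^{-1/7}$. The exponent $1/2$ is optimal.

## 1. Introduction.

Color one boundary arc of a domain in the triangular grid black and the complementary arc white. The *harmonic explorer* (HE) is a path which keeps black vertices on one side and white vertices on the other. When it meets an uncolored vertex, that vertex receives the first color found by a random walk started there. Schramm and Sheffield [15] introduced this path and proved that its conformal image converges uniformly to chordal $\mathrm{SLE}_4$ as the inradius $\rho$ of the domain tends to infinity. Their theorem requires no regularity of the boundary and gives no rate.

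Rates of convergence to SLE were first obtained for loop-erased random walk, by Beneš, Johansson Viklund and Kozdron [3] for the driving process and by Johansson Viklund [6] for the path. Lan, Ma and Zhou [10] applied these methods to the HE in a fixed Jordan domain. On bounded time intervals, they obtained every exponent below $1/12$ for the driving process and, for $C^{1+\alpha}$ boundaries, every exponent below $1/180$ for the path. These exponents bound both the error and the probability of exceeding it, as in the Prokhorov metric. Binder and Richards [4] give a general framework for power rates and announce an application to the HE with Chelkak.

We replace $1/12$ by $1/2$, uniformly over all domains, and show that no larger exponent holds in this generality. For the path we replace $1/180$ by $1/11$, and by $1/7$ if the exceptional probability need only tend to zero. The path estimates hold in the full setting of [15], with arbitrary boundary and no time horizon. We do not determine the optimal exponent for the path.

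The arguments in [3, 10, 15] use Skorokhod embedding. We use instead a dyadic construction in the spirit of Komlós, Major and Tusnády [9]. Its ingredients include Föllmer's drift [5], used for transport as in Lehec [13], and Lindeberg replacement in a transport distance, as in Zhai [16]. We also rely on the crossing estimates of [15] and of Kemppainen and Smirnov [8].

## 2. Loewner evolution and the angle martingale.

We collect some standard facts (see [11]) and then describe the strategy. The letters $c,C$ denote positive absolute constants, which may change from line to line.

Let $\eta$ be a simple path from $0$ to $\infty$ in the upper half plane $\mathbb H$, parameterized by capacity. The normalized conformal maps $g_t:\mathbb H\setminus\eta[0,t]\to\mathbb H$ satisfy $\partial_tg_t=2/(g_t-W_t)$, where $W$ is the driving process. Put $\Psi(z)=(z-i)/(z+i)$ and $d_*(z,w)=|\Psi(z)-\Psi(w)|$. For $z\in\mathbb H\setminus\eta[0,t]$, write
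$$Z_t=g_t(z)-W_t,\quad Y_t=\operatorname{Im}Z_t,\quad \theta_t=\arg Z_t,\quad S_t=\sin\theta_t,\quad \Upsilon_t=\frac{Y_t|\Psi'(z)|}{|g_t'(z)|}.$$
Then $\Upsilon_t\asymp d_*(z,\mathbb R\cup\eta[0,t])$, and $\Upsilon_0\le\min\{1/2,\,2Y_0,\,2/|z|\}$. Loewner's equation gives
$$\partial_t\log Y_t=-\frac2{|Z_t|^2},\qquad \partial_t\log g_t'=-\frac2{Z_t^2},\qquad \partial_t\log\Upsilon_t=-\frac{4S_t^2}{|Z_t|^2}.\tag{2.1}$$

We use Koebe's theorem in the following form. If $f$ is univalent on $\mathbb H$ and $\operatorname{hyp}$ denotes hyperbolic distance, then
$$\frac{\operatorname{Im}\zeta\,|f'(\zeta)|}{\operatorname{Im}\zeta'\,|f'(\zeta')|}\le e^{2\operatorname{hyp}(\zeta,\zeta')},\qquad \cosh\operatorname{hyp}(\zeta,iy)=\frac{|\zeta|^2+y^2}{2y\operatorname{Im}\zeta}.\tag{2.2}$$
Each of $Y_t,S_t,\Upsilon_t$ takes comparable values at $z$ and $w$ when $d_*(z,w)\le c\Upsilon_t(z)$.

Let $s<t$ and $k=\sqrt{t-s}+\max_{[s,t]}|W-W_s|$. The set $g_s(\eta(s,t])-W_s$ has height at most $2\sqrt{t-s}$ and diameter comparable to $k$ ([12], Lemma 2.1). Also,
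$$|Z_t-Z_s|\le Ck.\tag{2.3}$$

$\mathrm{SLE}_4$ is the simple path driven by twice a standard Brownian motion [14]. For this path $\theta_t(z)$ is a martingale ([15], Section 2), and by [2], Proposition 4,
$$\mathbf P[\Upsilon_\infty(z)\le u]\le C(u/\Upsilon_0(z))^{1/2}.\tag{2.4}$$
By [1] and the Markov property, there is a $\beta>0$ such that
$$\mathbf P\bigl[g_\sigma(\eta(\sigma,\infty))-W_\sigma\text{ meets }\overline B(x,u|x|)\bigm|\mathcal F_\sigma\bigr]\le Cu^\beta\tag{2.5}$$
for every finite stopping time $\sigma$, every $\mathcal F_\sigma$-measurable real $x\ne0$, and every $u\in(0,1/2)$.

Our strategy is as follows. For the HE, $\theta_t(z)$ is close to a martingale. Integrating over a contour in $z$ shows that analytic solutions of the backward heat equation, evaluated along $W$, are equally close to martingales. This gives a sharp normal approximation for each increment of $W$, and we combine these approximations dyadically. The error on each time interval is governed by the number of lattice spacings visible from the tip at that scale and at larger scales. The coupling therefore remains accurate in regions of very small capacity, which is what we need to compare the paths.

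## 3. Statements of main results.

### 3.1. Notation and basic properties of HE.

Let $D$ be the interior of a simple closed polygon in the triangular grid of unit edge length. Let $\bar v_0$ and $\bar v_{\rm end}$ be midpoints of distinct boundary edges. Give color $1$ to the vertices on the positively oriented arc from $\bar v_0$ to $\bar v_{\rm end}$, and color $0$ to the other boundary vertices. Let $h_n$ be the discrete harmonic extension of the colors assigned after $n$ steps.

The path starts at $\bar v_0$. In step $n$ it moves from the midpoint of an edge to the center of the triangle $T_n$ ahead of it. The third vertex $v_n$ of $T_n$, if uncolored, gets color $1$ with probability $h_{n-1}(v_n)$ and color $0$ otherwise. The path then moves to the midpoint of the other bichromatic edge of $T_n$. It ends at $\bar v_{\rm end}$.

Let $\phi:D\to\mathbb H$ be conformal, with $\phi(\bar v_0)=0$ and $\phi(\bar v_{\rm end})=\infty$, and set
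$$\rho=\operatorname{dist}(\phi^{-1}(i),\partial D).$$
Let $\gamma$ be the image of the HE under $\phi$, parameterized by capacity, and let $(\mathcal F_t)$ be its right-continuous filtration. From now on, the notation of Section 2 refers to $\gamma$. A tilde marks the corresponding objects for an $\mathrm{SLE}_4$ path $\tilde\gamma$.

We need two known properties of the HE. First, $h_n(v)$ is a martingale ([15], Lemma 3.1). If $n(t)$ is the number of triangle centers reached by time $t$, then
$$H_t(v):=\pi\bigl(1-h_{n(t)}(v)\bigr)$$
is therefore a right-continuous martingale with values in $[0,\pi]$.

Second, at any stopping time, consider a topological quadrilateral of modulus $m$ which has two opposite sides on the boundary of the slit domain and does not separate the tip from $\bar v_{\rm end}$. The conditional probability of crossing it is at most $Ce^{-cm}$ ([8], Proposition 2.6 and Section 4.4, based on [15], Proposition 6.3). Applied to half annuli, this shows that $\gamma$ also satisfies (2.5), for some $\beta>0$.

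### 3.2. Rates of convergence: statement.

**Theorem 3.1.** *There are absolute constants $C,\rho_0$ such that, whenever $\rho\ge\rho_0$, there is a coupling of $\gamma$ and $\tilde\gamma$ with both of the following properties.*

(i) *For every $T\in[1,\rho]$,*
$$\mathbf P\Bigl[\sup_{t\le T}|W_t-\tilde W_t|>T\rho^{-1/2}(\log\rho)^C\Bigr]\le\rho^{-1}.$$

(ii) *For every $r\in(0,1]$,*
$$\mathbf P\Bigl[\sup_{0\le t<\infty}d_*(\gamma(t),\tilde\gamma(t))>r\Bigr]\le(\log\rho)^C\rho^{-1/4}r^{-7/4}.$$

In particular, the main theorem of [15] (Theorem 3.3 there), which bounds both the distance and the exceptional probability by $\epsilon$ once $\rho>R(\epsilon)$, holds with $R(\epsilon)=\epsilon^{-11}(\log(1/\epsilon))^{O(1)}$ for small $\epsilon$.

**Theorem 3.2.** *There are marked domains and maps $\phi$, with $\rho\to\infty$, such that in every coupling each of the events*
$$\sup_{t\le1}|W_t-\tilde W_t|\ge c\rho^{-1/2},\qquad \sup_{t\le1}d_*(\gamma(t),\tilde\gamma(t))\ge c\rho^{-1/2}$$
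*has probability at least $c$.*

Thus the exponent in (i) is optimal among bounds that depend on the domain only through $\rho$. The corresponding exponent for convergence of the paths in probability lies in $[1/7,1/2]$.

Throughout the proofs, $\rho$ is large and $\ell=\log\rho$. The letter $K$ denotes a power $\ell^C$, which may change from line to line. A probability is *negligible* if it is at most $Ce^{-c\ell^2}$. A union of $\rho^C$ negligible events is negligible.

## 4. A priori estimates.

### 4.1. Consequences of the crossing bound.

The next two lemmas use only (2.5), so they apply to both paths. Related estimates appear in [8].

**Lemma 4.1.** *For every finite stopping time $\sigma$ and all $y,\lambda>0$,*
$$\mathbf P\Bigl[\max_{t\le y^2}|W_{\sigma+t}-W_\sigma|\ge\lambda y\Bigm|\mathcal F_\sigma\Bigr]\le Ce^{-c\lambda}.$$

*Proof.* Let $\lambda_0$ be a large constant. If $W$ moves by $\lambda_0y$ within time $y^2$, the corresponding mapped piece of the path has diameter at least $c\lambda_0y$ and height at most $2y$. It therefore meets one of the discs $\overline B(\pm c\lambda_0y/4,2y)$. By (2.5), this has conditional probability at most $1/2$. Now iterate at the successive times at which $W$ has moved by $\lambda_0y$. ∎

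**Lemma 4.2.** *There is a constant $c_1\in(0,1)$ such that, for every $y_0\in(0,1)$, with probability at least $1-Cy_0^{c_1}$,*
$$S_t(z)\Upsilon_t(z)\le Y_t(z)^{c_1}\quad\text{for all $z,t$ with }Y_t(z)\le y_0.\tag{4.1}$$

*Proof.* Fix $z$ and put $X_t=S_t\Upsilon_t$, with $X_t=0$ once the path hits $z$. Let $\sigma$ be a stopping time with $X_\sigma>0$, and let $u\le1/4$.

Suppose that $S_\sigma\le u/4$, and put $x=\operatorname{Re}Z_\sigma$. With conditional probability at least $1-Cu^\beta$, the mapped future path avoids the half disc of radius $b=u|x|$ about $x$. Seen from $Z_\sigma$, the semicircle has harmonic measure $O(S_\sigma/u)$ in this half disc, and the half disc has conformal radius $2Y_\sigma(b^2-Y_\sigma^2)/(b^2+Y_\sigma^2)$. Hence, on this event,
$$S_t\le CS_\sigma/u,\qquad \log(\Upsilon_\sigma/\Upsilon_t)\le C(S_\sigma/u)^2\qquad(t\ge\sigma).\tag{4.2}$$
The first inequality is trivial when $S_\sigma>u/4$. Since $\Upsilon$ decreases, it follows with $p=\beta/4$ that
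$$\mathbf E\Bigl[\sup_{t\ge\sigma}(X_t/X_\sigma)^{2p}\Bigm|\mathcal F_\sigma\Bigr]\le C.\tag{4.3}$$

Let $\sigma'$ be the first time after $\sigma$ at which $X\le uX_\sigma$ or $Y\le Y_\sigma/M$. Until then $S\ge uS_\sigma$, and so $\sigma'<\infty$ by (2.1). If $X_{\sigma'}>uX_\sigma$, then (2.1) gives
$$\log(\Upsilon_\sigma/\Upsilon_{\sigma'})\ge2u^2S_\sigma^2\log M.$$
Take $M=M(u)$ large. If $S_\sigma>u/4$, this inequality contradicts $X_{\sigma'}>uX_\sigma$. If $S_\sigma\le u/4$, it contradicts (4.2). By (4.3) and Cauchy–Schwarz, for a small fixed $u$,
$$\mathbf E[(X_{\sigma'}/X_\sigma)^p\mid\mathcal F_\sigma]\le u^p+Cu^{\beta/2}\le1/2.$$

Iterate $k$ times from time $0$, and then use (4.3) once more. This gives $\mathbf E\sup\{X_t^p:Y_t\le M^{-k}Y_0\}\le C2^{-k}$. Since $X_t\ge v$ requires $Y_0\ge v/2$, we obtain
$$\mathbf P[\exists t:\ Y_t\le y,\ X_t\ge v]\le Cv^{-C}y^c\qquad(0<v\le1).$$
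A violation of (4.1) with $Y_t\in(y/2,y]$ forces $Y_t\le Cy$ and $X_t\ge cy^{c_1}$ at a point of a fixed $d_*$-net with $O(y^{-2c_1})$ points. Choose $c_1$ small, and sum over the net and over $y=2^{-j}y_0$. ∎

Fix $A=2/c_1$. By Lemma 4.1 and a union bound over dyadic intervals, outside a negligible event,
$$|W_t-W_s|\le C\ell^2\max\{|t-s|^{1/2},\rho^{-A-2}\}\qquad(s,t\le2\rho^2).\tag{4.4}$$
The same holds for $\tilde W$.

### 4.2. Discrete and continuous angles.

Put $\psi_t=\phi^{-1}\circ g_t^{-1}$, and define
$$R(t,y)=y|\psi_t'(W_t+iy)|,\qquad \varepsilon(t,y)=y\bigl(R(t,y)^{-1/2}+\rho^{-1}\bigr).$$
Thus $R(t,y)$ is comparable to the inradius of the slit grid domain about $\psi_t(W_t+iy)$, and $\varepsilon(0,1)\asymp\rho^{-1/2}$. By (2.2),
$$\varepsilon(t,y)\le\varepsilon(t,\lambda y)\le\lambda^2\varepsilon(t,y)\qquad(\lambda\ge1).\tag{4.5}$$
Moreover,
$$\varepsilon(t,y)\le C\bigl(1+|W_t-W_s|/y\bigr)^2\varepsilon(s,y)\qquad(|t-s|\le y^2).\tag{4.6}$$
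Indeed, running the Loewner flow backward from height $y$ for time at most $y^2$ moves a point by at most $2y$, and changes its height and the derivative by bounded factors. Then (4.6) follows from (2.2).

**Lemma 4.3.** *For all $t\ge0$, $y>0$ and every vertex $v\in D$, with $z=\phi(v)$,*
$$|H_t(v)-\theta_t(z)|\le K\,\frac{\varepsilon(t,y)}y\Bigl(\frac{|Z_t(z)|}y+\frac y{|Z_t(z)|}\Bigr).$$

*Proof.* We may assume that $R=R(t,y)$ exceeds a large constant. Put $L=\log R$. On the slit grid domain $\Omega=\psi_t(\mathbb H)$, define
$$a+i\theta=\log\frac{g_t\circ\phi-W_t}y,\qquad \omega=R^{-1/2}\cosh a,\qquad q=\frac{\sin\theta}\omega,\qquad d=\operatorname{dist}(\cdot,\partial\Omega).$$
Let $e=H_t-\theta$, which vanishes at the vertices of $\partial D$. Since $R^{-1/2}L^5\le K(R^{-1/2}+\rho^{-1})$, it suffices to prove that $|e|\le CL^5\omega$. This is trivial where $|a|>L$.

By Koebe's theorem, $d\ge cq^2$ and $|\nabla\theta|\asymp\sin\theta/d$. For $1\le k\le3$, the derivatives of order $k$ of $a$ and $\theta$ are $O(\sin\theta/d^k)$, and those of $\log q$ are $O(d^{-k})$.

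Write $\Lambda f(v)$ for the mean of $f$ over the six neighbors of $v$, minus $f(v)$. We claim that at vertices of $D$,
$$|e|\le C\sin\theta\ \text{ if the vertex is colored},\qquad |\Lambda\theta|\le C\sin\theta\ \text{ if it is not}.\tag{4.7}$$
A colored vertex $v\in D$ belongs to a triangle whose center the path has reached. The side of the path in this triangle on which $\theta=H_t(v)$ has harmonic measure at least $c$ from $v$. Hence $|e(v)|\le\pi-c$, which gives the first bound. In the same way, $|\theta(v)-\theta(w)|\le C\sin\theta(v)$ if $v$ is uncolored and $w\in\partial D$ is a neighbor. An edge from an uncolored vertex to a vertex of $D$ stays at distance at least $c$ from $\partial\Omega$. It thus has bounded hyperbolic length, and the same estimate holds along it. This proves (4.7).

*A barrier.* Let $F(u)=-1/(1+e^{u/2})$ and $b=b_1+b_2$, where
$$b_1=L^3R^{-1/2}\cosh\bigl((1-2/L)a\bigr)\cos\bigl((1-1/L)(\theta-\pi/2)\bigr),\qquad b_2=\omega F(\log q).$$
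For $|a|\le2L$ we have $cL^2\omega\le b\le L^3\omega$, and the derivatives of $b_1$ in $(a,\theta)$ are at most $L^3\omega$ in absolute value. At $\log q$, we have $F'\asymp\min\{q^{1/2},q^{-1/2}\}$, $|F''|\le F'/2$ and $|F'''|\le CF'$. In the coordinates $(a,\theta)$, direct computation gives
$$\nabla^2b_1\le-b_1/L\le-cL\omega,\qquad \nabla^2b_2=\omega\Bigl(\frac{F''-F'}{\sin^2\theta}+O(1)\Bigr).$$
Consequently, in the original coordinate,
$$\nabla^2b\le-c\,\omega F'/d^2.\tag{4.8}$$

Let $m$ be the maximum of $e/b$ over the vertices of $D$ with $|a|\le L$, and let $v$ attain it. Suppose that $m>L^2$. Since $e\le\pi$, we have $\omega(v)\le CL^{-4}$. In particular, $|a|\le L$ at all points within bounded hyperbolic distance of $v$. Let $M$ be a large absolute constant.

*The case $d(v)>M$.* Here $v$ is uncolored. By Taylor's formula and (4.8), at $v$,
$$\Lambda b\le-c\frac{\omega F'}{d^2}+C\frac{\sin\theta+\omega F'}{d^3},\qquad |\Lambda\theta|\le C\frac{\sin\theta}{d^3}.$$
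Since $d\ge\max\{M,cq^2\}$, we have $\sin\theta/d=\omega q/d\le CM^{-1/4}\omega F'$. For large $M$, it follows that $\Lambda b<-|\Lambda\theta|$. But maximality gives $-\Lambda\theta=\Lambda e\le m\Lambda b$, a contradiction.

*The case $d(v)\le M$.* Here $\sin\theta(v)\le C\omega(v)$. Some colored vertex is within $N$ steps of $v$, where $N$ depends only on $M$. Run a random walk from $v$ until it reaches a colored vertex or has made $N$ steps. At every vertex of $D$ it can visit, $\sin\theta\le C\omega(v)$, and $(a,\theta)$ is within $C\omega(v)$ of its initial value. At these vertices, therefore,
$$b\le b(v)+C\omega(v)\le(1+CL^{-2})b(v).$$
Optional stopping and (4.7) give
$$mb(v)=e(v)\le C\omega(v)+(1-6^{-N})(1+CL^{-2})\,mb(v),$$
which is impossible for large $L$.

Hence $e\le L^2b\le L^5\omega$ where $|a|\le L$. The same argument applies to $-e$. ∎

## 5. Coupling the driving process with BM.

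Both parts of Theorem 3.1 will follow from the next local statement.

**Proposition 5.1.** *There is a coupling such that, outside a negligible event, $\Delta=W-\tilde W$ satisfies*
$$\max_{s\le t\le s+y^2}|\Delta_t-\Delta_s|\le Ky\max\Bigl\{\frac{\varepsilon(s,y')}{y'}:\ y\le y'\le\max\{y,1,\sqrt s\}\Bigr\}\tag{5.1}$$
*for all $s\ge0$ and $y\ge\rho^{-A}$ with $s+y^2\le\rho^2$.*

Taking $s=0$ and $y=\sqrt T$, and using (4.5), gives Theorem 3.1(i).

### 5.1. A single increment.

**Lemma 5.2.** *Fix $s\ge0$, $y>0$ and $h\le10^{-4}y^2$. Put $V_t=W_{s+t}-W_s$ and $\tau=h\wedge\inf\{t:|V_t|=y/100\}$. Let $u(t,w)$ be a smooth solution of $\partial_tu+2\partial_w^2u=0$ for $t\in[0,h]$, entire in $w$, with $|u|\le1$ for $|w|\le4y$. Then*
$$\bigl|\mathbf E[u(\tau,V_\tau)\mid\mathcal F_s]-u(0,0)\bigr|\le K\varepsilon(s,y)/y.$$

*Proof.* Condition on $\mathcal F_s$. We may assume that $R=R(s,y)$ is large. Write $\delta=K\varepsilon(s,y)/y$. Let $G_t$ be the Loewner maps driven by $V$, extended by reflection. For $t\le\tau$ and $|\zeta|\ge y/2$, Loewner's equation gives
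$$|G_t(\zeta)-\zeta|\le y/1000,\qquad |G_t'(\zeta)|\asymp1,\qquad |\operatorname{Im}G_t(\zeta)|\asymp|\operatorname{Im}\zeta|.$$

We claim that for $\zeta\in\mathbb H$ with $|\zeta|=y$, the process $\arg(G_t(\zeta)-V_t)$, $t\le\tau$, stays within $O(\delta)$ of a bounded martingale. If $\operatorname{Im}\zeta\le CR^{-1/2}y$, the constant $\arg\zeta$ will do. Otherwise, $\psi_s(W_s+\zeta)$ is at distance at least $cR(\operatorname{Im}\zeta/y)^2$ from the boundary of the slit domain. The nearest vertex $v$ then has image $Z_s(\phi(v))$ within $CR^{-1/2}y$ of $\zeta$. By Lemma 4.3 and (4.6), the martingale $H_{s+t}(v)$ has the required property.

The function $\log((G_t(\zeta)-V_t)/\zeta)$ is analytic for $|\zeta|>y/2$, vanishes at infinity and commutes with conjugation. By the Schwarz integral formula, its derivative on $|\zeta|=2y$ is the integral of its imaginary part on the upper half of $|\zeta|=y$ against a fixed kernel of total mass $O(1/y)$. Therefore
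$$Q_t(\zeta):=\frac{G_t'(\zeta)}{G_t(\zeta)-V_t}=N_t(\zeta)+O(\delta/y)\qquad(|\zeta|=2y,\ t\le\tau),$$
where $N_t(\zeta)$ is a bounded martingale.

Set $U_t(\zeta)=u(t,G_t(\zeta))$. On $|\zeta|=2y$, we have $|U_t|\le1$ and, by Cauchy's estimates, $|\partial_tU_t|\le Cy^{-2}$. The residue theorem on this circle gives
$$\frac1{2\pi i}\oint U_tQ_t\,d\zeta=u(t,V_t),\qquad \frac1{2\pi i}\oint(\partial_tU_t)Q_t\,d\zeta=(\partial_tu+2\partial_w^2u)(t,V_t)=0.$$
Since $U$ is adapted and continuously differentiable in $t$, the variable
$$U_\tau N_\tau-U_0N_0-\int_0^\tau(\partial_tU_t)N_t\,dt$$
has mean zero. Replace $N$ by $Q$, at a cost $O(\delta/y)$, and integrate over the circle. ∎

The next lemma turns a bound on a density into a coupling. The *bridge* of a path is the path minus the linear function with the same endpoints.

**Lemma 5.3.** *Let $\mu$ be the law of twice a standard Brownian motion on $[0,h]$, or the law of its bridge. Let $\nu=f\mu$ be a probability measure with $\sup f\le(1+\kappa)\inf f$, where $\kappa\le1$. Then $\nu$ and $\mu$ can be coupled so that, outside a negligible event, the difference $\chi$ of the two paths satisfies*
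$$|\chi_t-\chi_{t'}|\le C\kappa\ell\,|t-t'|^{1/2}\quad\text{for all }t,t'.$$

*Proof.* Consider first the case of Brownian motion. Under $\mu$, write the path as $2B$, and write the martingale generated by $f$ as $M_t=1+\int_0^t\xi\,dB$. It is at least $1/2$ and stays in an interval of length $\kappa$. Thus the conditional expectation of $\int_t^h\xi^2$ at time $t$ is at most $\kappa^2$. Successive conditioning gives $\mathbf E(\int_0^h\xi^2)^k\le k!\,\kappa^{2k}$. Hence the event $\int_0^h\xi^2>\kappa^2\ell^2$ is negligible under $\mu$, and also under $\nu\le2\mu$.

By Girsanov's theorem, $B_t-\int_0^t(\xi_s/M_s)\,ds$ is a Brownian motion under $\nu$. The bound follows by Cauchy–Schwarz. For bridges, regard $f$ as a function of the whole path, apply this coupling, and take the bridges of both paths. ∎

If $f$ depends only on the endpoint, the lemma couples a law having such a density with respect to $N(0,4h)$ to $N(0,4h)$ itself, with error $C\kappa\ell\sqrt h$. We will also use the lemma when the bound on the density holds only off a set that is negligible for both measures. In that case we redefine the density there and renormalize, at negligible cost in total variation.

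**Lemma 5.4.** *Given $\mathcal F_s$, the increment $W_{s+y^2}-W_s$ can be coupled with an $N(0,4y^2)$ variable so that they differ by at most $K\varepsilon(s,y)$, except with negligible conditional probability.*

*Proof.* Write $\varepsilon=\varepsilon(s,y)$, $y_j^2=y^2(1-\ell^{-10})^j$ and $s_j=s+y^2-y_j^2$. Let $J$ be the first index with $y_J\le K'\varepsilon$, where $K'$ is a sufficiently high power of $\ell$. Since $\varepsilon\ge y/\rho$, we have $J\le C\ell^{11}$.

Let $\xi_j$ be $W_{s_j}-W_s$ plus an independent $N(0,4y_j^2)$ variable. Then $\xi_0$ is Gaussian. By Lemma 4.1, $\xi_J$ is within $K\varepsilon$ of the increment, outside a negligible event. By gluing couplings, it suffices to couple $\xi_j$ and $\xi_{j+1}$ with error $K\varepsilon$ for each $j<J$.

Condition on $\mathcal F_{s_j}$. By Lemma 4.1, (4.5) and (4.6), we may assume that $\varepsilon(s_j,y_j/\ell^2)\le K\varepsilon$. We apply Lemma 5.2 at time $s_j$, with scale $y_j/\ell^2$ and $h=\ell^{-10}y_j^2$. By Lemma 4.1, $\tau=h$ outside a negligible event. It is therefore enough to compare $N(0,4y_j^2)$ with the law of $V_\tau$ plus a conditionally Gaussian variable of mean zero and variance $4(y_j^2-\tau)$.

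The density of the latter law with respect to the former, at $x$, is $\mathbf E\,u_x(\tau,V_\tau)$, where
$$u_x(t,w)=\frac{p(y_j^2-t,x-w)}{p(y_j^2,x)},\qquad p(t,x)=\frac{e^{-x^2/8t}}{\sqrt{8\pi t}}.$$
For $|x|\le\ell^2y_j$, $|w|\le4y_j/\ell^2$ and $t\le h$, we have $|u_x|\le C$. For these $x$, Lemma 5.2 shows that the density is $1+O(K\varepsilon/y_j)$, and the error is small by the choice of $K'$. The remaining $x$ are negligible for both laws. Lemma 5.3 now gives the required coupling. ∎

### 5.2. The dyadic construction.

*Proof of Proposition 5.1.* The *roots* are $[0,1]$ and the intervals $[2^k,2^{k+1}]$ with $1\le2^k\le\rho^2$. Fix a power of two $h_0\asymp\rho^{-2A-2}$. A *block* is a dyadic subinterval of a root, of length at least $h_0$. For a block $I=[s,s+y^2]$, write $y_I=y$, $\varepsilon_I=\varepsilon(s,y)$ and $\mathcal F_I=\mathcal F_s$. Write $X(I)$ for the increment of a process $X$ over $I$.

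Choose a power $K_1$ of $\ell$ for which Lemma 5.4 holds and such that, given $\mathcal F_I$, we have $\varepsilon_J\le K_1\varepsilon_I$ for all blocks $J\subset I$, outside a negligible event. This is possible by Lemma 4.1, (4.5) and (4.6). Put $E_I=\ell^2K_1^2\varepsilon_I$. Call $I$ *terminal* if $|I|=h_0$ or $E_I>\ell^{-3}y_I$. This property is $\mathcal F_I$-measurable.

Starting with the shortest blocks, we construct on every block $I$ a process $W^I$ which, given $\mathcal F_I$, is twice a standard Brownian motion started at the left endpoint. It will depend only on the HE up to the right endpoint and on independent auxiliary variables attached to the subblocks of $I$. Put $e_I=W(I)-W^I(I)$. We will also show that if $|I|=2^kh_0$, then
$$|e_I|\le(k+1)K_1\max_{J\subset I}\varepsilon_J,\tag{5.2}$$
except with conditional probability $4^kq$, where $q$ is a fixed negligible number. As $k=O(\ell)$, this probability is negligible too.

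If $I$ is terminal, choose $W^I(I)$ by Lemma 5.4 and use an independent bridge. Then (5.2) holds.

Otherwise, let $I'$ and $I''$ be the left and right halves of $I$, each of length $h$. Given $\mathcal F_I$, the concatenation $W^\circ$ of $W^{I'}$ and $W^{I''}$ has the Brownian law $\mu$. Let $\hat e=e_{I'}\mathbf 1_{\{|e_{I'}|\le E_I\}}$. By induction, $\hat e=e_{I'}$ outside a negligible event. Define $X$ by adding the constant drift $\hat e/h$ to $W^\circ$ on $I''$. We correct the increment and the bridge of $X$ separately.

*The increment.* When $\hat e=e_{I'}$,
$$X(I)=W(I')+W^{I''}(I''),$$
and the second summand is an independent Gaussian. Apply Lemma 5.4 to $I'$. Using only $X(I)$, $\mathcal F_I$ and fresh randomness, we can sample $G\sim N(0,4y_I^2)$ with $|G-X(I)|\le K_1\varepsilon_{I'}$ outside a negligible event.

*The bridge.* The process $W^{I''}$ is independent of $(W^{I'},\hat e)$. By the Cameron–Martin formula, the density of $X$ with respect to $\mu$, at a path $x$, is
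$$\mathbf E\Bigl[\exp\Bigl(\frac{\hat e\,x(I'')}{4h}-\frac{\hat e^2}{8h}\Bigr)\Bigm|\mathcal F_I,\ W^{I'}=x|_{I'}\Bigr].$$
This is $1+O(\ell^2E_I/y_I)$ on the set $|x(I'')|\le\ell^2y_I$, whose complement is negligible for both laws. After a negligible modification, the ratio of the supremum of the density to its infimum is thus $1+O(\ell^2E_I/y_I)$. This bound is preserved when we condition on $x(I)$. Apply Lemma 5.3 for each value of $X(I)$, with randomness independent of that used for $G$. We obtain a bridge which is close to that of $X$ and has exactly the Brownian bridge law given $X(I)$. It is therefore independent of $G$.

Let $W^I$ have this bridge and the increment $G$. Then $W^I$ has law $\mu$ given $\mathcal F_I$. When $\hat e=e_{I'}$,
$$e_I=e_{I''}+X(I)-G,$$
which gives (5.2). The exceptional probability of the preceding level was used three times: for $\hat e$, for $G$ and for $e_{I''}$. Together with the new negligible terms, the total is at most $4^kq$. This completes the induction. The drift and the two corrections also satisfy, outside a negligible event,
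$$\bigl|(W^I-W^\circ)([t,t'])\bigr|\le K\frac{\varepsilon_I}{y_I}|t-t'|^{1/2}\qquad([t,t']\subset I).\tag{5.3}$$

Define $\tilde W$ by concatenating the processes on the roots and continuing independently afterwards. It is twice a standard Brownian motion. We discard all the negligible events above and verify (5.1).

Let $D_I$ be the maximum of $|W-W_s-W^I|$ on $I$, where $s$ is the left endpoint. For all terminal $I$, Lemma 4.1 and Gaussian tails let us assume that $D_I\le C\ell^2y_I\le K(\varepsilon_I+\sqrt{h_0})$. For the other blocks, (5.2) and (5.3) give $D_I\le\max\{D_{I'},D_{I''}\}+K\varepsilon_I$. There are $O(\ell)$ levels, and $\varepsilon_J\ge y_J/\rho$. Hence $D_J\le K\varepsilon_J$ whenever $y_J\ge\rho^{-A}/2$. For such blocks $J$,
$$\operatorname{osc}_J\Delta\le Ky_J\max_{I\supset J}\varepsilon_I/y_I.\tag{5.4}$$
Indeed, if no block strictly containing $J$ is terminal, we sum (5.3) over these blocks. If one of them is terminal, the maximum in (5.4) is at least $1/K$, and we use (4.4).

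If $y^2\le\max\{1,s\}$, cover $[s,s+y^2]$ by at most five blocks with lengths in $(y^2/4,y^2/2]$. Any block $I$ containing one of these has $y_I^2\le2\max\{1,s\}$ and starts within $Cy_I^2$ of $s$. So (5.1) follows from (5.4) and (4.4)–(4.6). If $y^2>\max\{1,s\}$, cover the interval by $O(\ell)$ roots. Each contributes at most $K\varepsilon(s,y)$, and (5.1) follows again. ∎

## 6. Uniform convergence of the paths.

We use the coupling of Proposition 5.1. Let $\mathcal G$ be the event that (5.1) holds and that both paths satisfy (4.4) and (4.1), with $y_0=\rho^{-A}$. Then $\mathbf P[\mathcal G^c]\le C\rho^{-2}$.

Fix $r\in[\rho^{-1/7},1]$. For a power $K_*$ of $\ell$, chosen below, put
$$\alpha(z,u)=K_*\,r^{-1/2}\Bigl(\frac u{\rho\Upsilon_0(z)}\Bigr)^{1/4},\qquad \alpha_t=\alpha(z,\Upsilon_t(z)),$$
$$\sigma(z)=\inf\{t:\ S_t(z)\le\alpha_t\ \text{ or }\ \Upsilon_t(z)\le r/4\}.$$
We first show that the two flows of $z$ stay close until $\sigma(z)$. We then show that, once the angle of a point is small, it is unlikely to become large again.

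Write $d_t=\rho\Upsilon_0\Upsilon_t$. By (2.2), $Y_0|(\phi^{-1})'(z)|\ge c\rho\Upsilon_0^2$, and hence $Y_t|\psi_t'(g_t(z))|\ge cd_t$. A second application of (2.2) gives
$$\frac{\varepsilon(t,y)}y\le\frac C{\sqrt{d_t}}\cdot\frac{|Z_t|^2+y^2}{yY_t}.\tag{6.1}$$

### 6.1. Stability of the flow.

**Lemma 6.1.** *If $K_*$ is a sufficiently high power of $\ell$, then on $\mathcal G$, for every $z\in\mathbb H$ and $t\le\sigma(z)$,*
$$|\tilde Z_t-Z_t|\le Y_t/10,\qquad \Upsilon_t/2\le\tilde\Upsilon_t\le2\Upsilon_t.$$

*Proof.* In this proof, $K$ does not depend on $K_*$. Assume that $\sigma=\sigma(z)>0$, so that $|z|\le8/r$. For $s'\le s\le\sigma$, we have $S_{s'}\ge\alpha_s\ge(\rho r)^{-1/4}$ and $\Upsilon_s\ge r/4$. By (4.1), $Y_s>\rho^{-A}$. Consequently, (2.1) gives
$$\int_0^\sigma|Z_t|^{-2}\,dt\le C\ell.\tag{6.2}$$
Since $\partial_tY_t^2=-4S_t^2$, we also have $\sigma\le\rho$. Then $|Z_s|\le K\sqrt\rho$ by (2.3), so (5.1) applies with $y=|Z_s|$.

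We claim that
$$\frac{\varepsilon(s,y)}y\le\frac K{\alpha_s\sqrt{d_s}}\qquad\text{for }|Z_s|\le y\le\max\{|Z_s|,1,\sqrt s\}.$$
For $y=|Z_s|$, this follows from (6.1). If $|Z_s|\le y\le\sqrt s$, put $s'=s-y^2$. Then $Y_{s'}\ge2\alpha_sy$, $|Z_{s'}|\le Ky$ and $d_{s'}\ge d_s$, so we apply (6.1) at time $s'$ and then (4.6). In the remaining case, $\max\{|Z_s|,\sqrt s\}\le y\le1$. Then $|z|\le Ky$, so $d_s\le K\rho y^2$, while $\varepsilon(s,y)\le K\rho^{-1/2}$ by (4.5) and (4.6). This proves the claim.

Now $|Z_s|\le Y_s/\alpha_s$ and $\alpha_s^2\sqrt{d_s}=K_*^2\Upsilon_s/r$. Thus (5.1) yields
$$\max_{s\le t\le s+|Z_s|^2}|\Delta_t-\Delta_s|\le\frac{Kr}{K_*^2}\frac{Y_s}{\Upsilon_s}=\frac{Kr}{K_*^2}\frac{|g_s'(z)|}{|\Psi'(z)|}.\tag{6.3}$$

As in [7], subtracting the two Loewner equations gives
$$\tilde Z_t-Z_t=m_t\int_0^tm_s^{-1}\,d\Delta_s,\qquad m_t=\exp\Bigl(-\int_0^t\frac{2\,ds}{Z_s\tilde Z_s}\Bigr),$$
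where the integral against $\Delta$ is defined by integration by parts. Suppose that $t\le\sigma$ and $|\tilde Z-Z|\le Y/\ell^2$ on $[0,t]$. By (6.2), both $m/g'$ and $\tilde g'/g'$ are $1+O(1/\ell)$ on this interval.

Partition $[0,t]$ into successive intervals. An interval starting at $s$ ends when its length reaches $|Z_s|^2$ or when the integral of $|Z|^{-2}$ over it reaches $1$. By (2.3) and (4.4), each complete interval contributes at least $1/K$ to (6.2), so there are at most $K$ intervals. On each of them, the size and the total variation of $m^{-1}$ are $O(1/|g_s'(z)|)$. Integrating by parts on each interval and using (6.3), we get
$$|\tilde Z_t-Z_t|\le\frac{Kr}{K_*^2}\frac{Y_t}{\Upsilon_t}\le\frac{4K}{K_*^2}Y_t.$$
Choose $K_*$ so that this is at most $Y_t/(2\ell^2)$. By continuity, the assumed bound then persists up to $\sigma$, and both assertions follow. ∎

### 6.2. Return probability estimate.

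Call $z$ *lost* if $\Upsilon_{\sigma(z)}(z)>r/4$; in that case $S_\sigma\le\alpha_\sigma$. Call a lost point *recovered* if $S_t(z)=1$ or $\tilde S_t(z)=1$ for some $t\ge\sigma(z)$.

**Proposition 6.2.** *The probability that $\mathcal G$ holds and some point is recovered is at most $K\rho^{-1/4}r^{-7/4}$.*

*Proof.* Fix a dyadic $u\in[r/8,1]$, and consider the lost points with $\Upsilon_{\sigma(z)}(z)\in[u,2u)$. By (2.2), each lies within $d_*$-distance $C/(\rho u)=o(u)$ of the image of a vertex. Let $\mathcal N$ be a maximal $cu$-separated set among the images $w$ of vertices with $\Upsilon_0(w)\ge u/2$, where $c$ is small. Comparison with an integral over the unit disc gives
$$\sum_{w\in\mathcal N}\Upsilon_0(w)^{-3/4}\le Cu^{-2}.\tag{6.4}$$
Say that one of these lost points $z$ *belongs to* $w\in\mathcal N$ if $d_*(z,w)\le2cu$. Each belongs to some $w$. For either path, the quantities $Y,S,\Upsilon$ at $z$ and at $w$ are comparable as long as $\Upsilon(z)\ge u/4$.

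Fix $w$. Write $\alpha=\alpha(w,u)$ and $H_t=H_t(\phi^{-1}(w))$. Suppose that $z$ belongs to $w$, and put $\sigma=\sigma(z)$.

*The angle at time $\sigma$ is small.* On $\mathcal G$, Lemma 6.1 gives
$$\tilde\Upsilon_\sigma(w)\le Cu,\qquad \tilde S_\sigma(w)\le C\alpha.\tag{6.5}$$
Moreover, whether or not $\mathcal G$ holds,
$$\sin H_\sigma\le K\alpha.\tag{6.6}$$
Indeed, $S_\sigma(w)\le C\alpha$. If $\sigma>0$, then $S_\sigma(w)\asymp\alpha$. Lemma 4.3 and (6.1), with $y=|Z_\sigma(w)|$, then give
$$|H_\sigma-\theta_\sigma(w)|\le\frac K{\alpha\sqrt{\rho\Upsilon_0(w)u}}\le K\alpha.$$
If $\sigma=0$, Lemma 4.3 with $y=1$ bounds this difference by $K\rho^{-1/2}/r\le K\alpha$.

*Recovery makes the angle large.* Suppose that $\mathcal G$ holds and that $z$ is recovered by one of the paths. For that path, we claim that $S_t(z)\ge1/\ell$ at some time $t\ge\sigma$ with $\Upsilon_t(z)\ge u/4$. (We omit the tildes if the path is $\tilde\gamma$.) This is clear if recovery occurs before $\Upsilon(z)$ reaches $u/4$. Otherwise, as $\Upsilon_\sigma(z)\ge u/2$, (2.1) gives
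$$\int2S^2\,d\log(1/Y)\ge\log2,$$
where the integral runs from $\sigma$ until $\Upsilon(z)=u/4$. By (4.1), the part with $Y\le\rho^{-A}$ contributes $o(1)$. On the remaining part, $\log Y$ varies by $O(\ell)$. The claim follows.

At this time, $S_t(w)\ge c/\ell$. If the path is $\gamma$, Lemma 4.3 and (6.1) give $|H_t-\theta_t(w)|\le K(\rho u^2)^{-1/2}=o(1/\ell)$, and so $\sin H_t\ge c/\ell$.

*The probability bound.* By concavity, $\tilde S_t(w)$ and $\sin H_t$ are nonnegative supermartingales, each in the filtration of its own path. Let $\tilde\tau$ be the first time at which both inequalities in (6.5) hold. Let $\tau$ be the infimum of $\sigma(z)$ over the points belonging to $w$. Then $\tilde\tau$ is a stopping time for $\tilde\gamma$, and $\tau$ is a stopping time for $\gamma$. By right continuity, (6.6) holds at $\tau$.

On $\mathcal G$, finiteness of $\tau$ implies finiteness of $\tilde\tau$. By (2.4), each of these times is therefore finite with probability at most $C(u/\Upsilon_0(w))^{1/2}$; this bound absorbs $\mathbf P[\mathcal G^c]$. Apply the maximal inequality after $\tau$ and after $\tilde\tau$, each in its own filtration. The probability that $\mathcal G$ holds and a point belonging to $w$ is recovered is at most
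$$K\,\alpha(w,u)\,(u/\Upsilon_0(w))^{1/2}.$$
By (6.4), the sum over $w$ is at most $K\rho^{-1/4}r^{-1/2}u^{-5/4}$. Summing over dyadic $u\ge r/8$ completes the proof. ∎

### 6.3. Conclusion.

*Proof of Theorem 3.1(ii).* Suppose that $\mathcal G$ holds and that no point is recovered. Fix any $t\ge0$, and put $F(y)=\Psi(g_t^{-1}(W_t+iy))$. Define $\tilde F$ in the same way. These curves start at $\Psi(\gamma(t))$ and $\Psi(\tilde\gamma(t))$, and both end at $1$.

The quantity $y|F'(y)|$ is the value of $\Upsilon_t$ at a point with $Y_t=y$ and $S_t=1$. It is therefore at most $2/y$ for all $y$, and at most $y^{c_1}$ for $y\le\rho^{-A}$. The same bounds hold for $\tilde F$. Let $y_*$ be the least $y$ with $\max\{y|F'(y)|,y|\tilde F'(y)|\}=r$, or $\infty$ if there is none. Then
$$\int_0^{y_*}\bigl(|F'|+|\tilde F'|\bigr)\,dy\le Cr\ell.\tag{6.7}$$
If $y_*=\infty$, this already gives $d_*(\gamma(t),\tilde\gamma(t))\le Cr\ell$.

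Otherwise, take the path attaining the maximum, and let $z$ be the point which its centered Loewner map sends to $iy_*$. For this path, $S_t(z)=1$ and $\Upsilon_t(z)=r$. Suppose that $t\ge\sigma(z)$. Then $z$ is not lost, since it would be recovered. So Lemma 6.1 gives $\Upsilon_\sigma,\tilde\Upsilon_\sigma\le r/2$, a contradiction. Hence $t<\sigma(z)$. By Lemma 6.1, both $Z_t(z)$ and $\tilde Z_t(z)$ are within bounded hyperbolic distance of $iy_*$. Koebe's theorem shows that $F(y_*)$ and $\tilde F(y_*)$ are both within $Cr$ of $\Psi(z)$. With (6.7), we again get $d_*(\gamma(t),\tilde\gamma(t))\le Cr\ell$.

Since $t$ was arbitrary, Proposition 6.2 gives
$$\mathbf P\Bigl[\sup_td_*(\gamma(t),\tilde\gamma(t))>Cr\ell\Bigr]\le K\rho^{-1/4}r^{-7/4}.$$
This is trivially true for $r<\rho^{-1/7}$ as well. The coupling does not depend on $r$, so replacing $r$ by $r/(C\ell)$ finishes the proof. ∎

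## 7. The lower bound.

*Proof of Theorem 3.2.* We start the HE at the end of a thin slit. Let $\omega=e^{i\pi/3}$ and, for a large integer $n$,
$$D=\{a+b\omega:|a|,|b|<n\}\setminus\{a+b\omega:a\le0,\ 0\le b\le1\}.$$
Take $\bar v_0=\omega/2$ and $\bar v_{\rm end}=n+\omega/2$, and normalize $\phi$ by $|\phi(n/2)|=1$. Both boundary arcs have harmonic measure at least $c$ from $n/2$. Hence $\operatorname{Im}\phi(n/2)\asymp1$ and $\rho\asymp n$.

Let $f(z)=\operatorname{Re}\sqrt z-1$, with the principal branch. This function is negative on the removed strip, so $U=\{z:f(z)>0,\ |z|<n/2\}$ lies in $D$. On the circular part of $\partial U$,
$$f(z)\le Cn^{-1/2}\operatorname{dist}(z,\partial D),\qquad \operatorname{Im}\phi(z)\ge cn^{-1}\operatorname{dist}(z,\partial D).$$
The second bound is Harnack's inequality, applied near the strip in tangent discs of radius $n/10$. By the maximum principle, $\operatorname{Im}\phi\ge cn^{-1/2}f$ in $U$. Since $f(4)=1$, Harnack's inequality gives $\operatorname{Im}\phi\ge cn^{-1/2}$ at the center of $T_1$.

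The HE is deterministic until it reaches this center, and $\operatorname{Im}\gamma(t)\le2\sqrt t$. Thus $W_{t_0}$ and $\gamma(t_0)$ are deterministic for $t_0=c/\rho$. On the other hand, $\tilde W_{t_0}$ and $\tilde\gamma(t_0)$ have the laws of $\sqrt{t_0}\,\tilde W_1$ and $\sqrt{t_0}\,\tilde\gamma(1)$. Neither $\tilde W_1$ nor $\tilde\gamma(1)$ is constant, since otherwise scaling would make $\mathrm{SLE}_4$ deterministic. Each therefore gives positive probability to two bounded sets at positive distance from each other. After scaling by $\sqrt{t_0}$, any deterministic point is at distance at least $c\sqrt{t_0}$ from one of the two sets, in the Euclidean metric for $W$ and in $d_*$ for $\gamma$. The theorem follows. ∎

## References

[1] Alberts, T. and Kozdron, M. J. (2008). Intersection probabilities for a chordal SLE path and a semicircle. *Electron. Commun. Probab.* **13**.

[2] Beffara, V. (2008). The dimension of the SLE curves. *Ann. Probab.* **36**.

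[3] Beneš, C., Johansson Viklund, F. and Kozdron, M. J. (2013). On the rate of convergence of loop-erased random walk to SLE₂. *Comm. Math. Phys.* **318**.

[4] Binder, I. and Richards, L. Power rate of convergence of discrete curves: framework and applications. arXiv:2407.10243.

[5] Föllmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In *Stochastic Differential Systems*. Springer.

[6] Johansson Viklund, F. (2015). Convergence rates for loop-erased random walk and other Loewner curves. *Ann. Probab.* **43**.

[7] Johansson Viklund, F., Rohde, S. and Wong, C. (2014). On the continuity of SLE$_\kappa$ in $\kappa$. *Probab. Theory Related Fields* **159**.

[8] Kemppainen, A. and Smirnov, S. (2017). Random curves, scaling limits and Loewner evolutions. *Ann. Probab.* **45**.

[9] Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32**.

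[10] Lan, S.-Y., Ma, J. and Zhou, W. The rate of convergence of harmonic explorer to SLE₄. arXiv:2003.01949.

[11] Lawler, G. F. (2005). *Conformally Invariant Processes in the Plane*. Amer. Math. Soc.

[12] Lawler, G. F., Schramm, O. and Werner, W. (2004). Conformal invariance of planar loop-erased random walks and uniform spanning trees. *Ann. Probab.* **32**.

[13] Lehec, J. (2013). Representation formula for the entropy and functional inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* **49**.

[14] Rohde, S. and Schramm, O. (2005). Basic properties of SLE. *Ann. of Math.* **161**.

[15] Schramm, O. and Sheffield, S. (2005). The harmonic explorer and its convergence to SLE(4). *Ann. Probab.* **33** 2127–2148.

[16] Zhai, A. (2018). A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. *Probab. Theory Related Fields* **170**.
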